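\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Optimal transportation of stationary fields. Symmetry breaking and recurrence.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Brenier's theorem fails for stationary fields on $\Z^d$, $d\ge3$, already for product measures. We construct an i.i.d.\ field with a positive analytic density on a convex body, and a second field obtained from it by relabelling the coordinates, such that every optimal stationary coupling of the two has a factor of period two. Consequently, neither field admits an optimal transportation onto the other. For uniqueness we find the exact threshold: on a finitely generated group, optimal mappings from regular sources to finitely dependent targets are always unique if and only if the group is recurrent.
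\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ and $\nu$ be probability measures on $\R^n$ with finite second moments, and let $\mu$ have a density. Brenier's theorem \cite{Br} says that exactly one coupling $\pi$ of $\mu$ and $\nu$ minimizes $\int|x-y|^2d\pi$, and that this coupling is concentrated on the graph of a mapping.

Now let $\mu,\nu$ be the laws of two stationary $\R^N$-valued fields indexed by a group $G$ with identity $o$. The total cost $\sum_g|x_g-y_g|^2$ is typically infinite, and one minimizes instead the cost of one site,
$$
\int|x_o-y_o|^2\,d\pi ,
$$
over the $G$-invariant couplings. This problem goes back to Gray, Neuhoff and Shields \cite{GNS}. Its solutions are called \emph{optimal plans}. If an optimal plan is concentrated on the graph of $T$, then $T$ commutes with $G$ and is called an \emph{optimal mapping}. In several situations the finite-dimensional picture survives.

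\begin{example}
1) If both fields are i.i.d.\ and the source has a density, one applies the Brenier mapping at every site.

2) The gradient of the formal sum of all translates of a convex function of finitely many sites is an optimal mapping onto its image, under a natural integrability condition (R\"uschendorf and Sei \cite{RS}).

3) Certain one-dimensional Gibbs measures admit an optimal mapping onto the standard Gaussian measure (Kolesnikov and Zaev \cite[Section 7]{KZ}).
\end{example}

An equivariant image of an ergodic measure is ergodic. Having identified this obstruction, Kolesnikov and Zaev posed the following problem.

\begin{problem}[\cite{KZ}]\label{problem}
For which pairs of ergodic measures $\mu,\nu$ is there an optimal mapping from $\mu$ to $\nu$?
\end{problem}

They indicated that ergodicity has to be supplemented by some infinite-dimensional form of absolute continuity of the source. We show that in three or more dimensions this cannot suffice, even in its strongest form and imposed on both marginals. The reason is that the transportation problem has phase transitions of its own, although the marginals have none. We obtain two results.

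{\bf Product measures.}
For every $d\ge3$ we construct an i.i.d.\ measure $\mu=m^{\otimes\Z^d}$, where $m$ has a positive analytic density on a convex body in $\R^N$, and a permutation $U$ of the coordinates which commutes with the shifts. Set $\nu=\mu\circ U^{-1}$. Both measures are products of finite-dimensional blocks, and they are isomorphic by a linear isometry of finite range. Nevertheless, \emph{every optimal plan for $\mu,\nu$ has a factor of period two}. Hence there is no optimal mapping in either direction, and additional i.i.d.\ randomness does not help (Theorem \ref{main}). The example can be made scalar, with a group acting transitively on the coordinates as in \cite{KZ} (Corollary \ref{scalar}). The finite-dimensional Brenier mappings between its periodic approximations have no convergent subsequence and satisfy no dimension-free Sobolev estimate (Corollary \ref{tori}).

{\bf Recurrent and transient groups.}
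We call a source regular if it is a smooth, local and nondegenerate function of i.i.d.\ noise (Definition \ref{regular}). All i.i.d.\ fields with continuous densities and finite variance are regular. Let the target be finitely dependent. \emph{If $G$ is recurrent, all optimal plans have the same conditional mean $\E(y\,|\,x)$, and so there is at most one optimal mapping. On every transient group there are such pairs with two optimal mappings, and pairs with none} (Theorem \ref{dichotomy}). In particular, the coexistence of phases found in Theorem \ref{main} is impossible on $\Z$ and $\Z^2$.

The threshold is the one predicted by Imry and Ma \cite{IM} for the Ising model in a random field. For that model, order in $d\ge3$ was proved in \cite{Im,BK} and its absence in $d\le2$ by Aizenman and Wehr \cite{AW}. In our construction the absolutely continuous part of the marginals acts as the random field. We borrow three ideas: the coarse graining of Chalker \cite{Ch} and Fisher, Fr\"ohlich and Spencer \cite{FFS}, the idea of Ding and Zhuang \cite{DZ} to flip the disorder together with the spins, and the comparison of bulk fluctuations with surface terms from \cite{AW}. What is different here is that no Hamiltonian is given. Its place is taken by the Kantorovich potentials, which are unknown and have infinite range. Moreover, there are two random fields, one from each marginal, and the plan may couple them in an arbitrary way. We build the marginals so that an exact gauge symmetry makes the potentials almost constant, while the requirement of independence forces the plan to simulate the lattice Widom--Rowlinson model \cite{LG}.

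Ergodic decompositions of optimal plans are studied in \cite{Za}, their statistical estimation in \cite{OMN}, and the corresponding gradient flows in \cite{EHJM,HL}. For stationary random measures on Euclidean space, where mass moves in the index space, see \cite{HS,HMO}. We know of no earlier example of symmetry breaking in the transportation of product measures.

We do not address existence of optimal mappings on recurrent groups. Our measure $m$ is not log-concave, and we make no claim about existence for the Gaussian source.

The paper is organized as follows. Section 2 contains definitions and known facts. In Section 3 we state the main theorem and construct the measures. Section 4 contains a fluctuation estimate, which we apply to the Kantorovich potentials in Section 5 to prove the main theorem and its corollaries. Section 6, which is independent of Sections 3--5, deals with general groups.

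\section{Preliminaries}

\subsection{Symmetric transportation problem}

Let $G$ be an infinite finitely generated group, acting on $(\R^N)^G$ by $(hx)_g=x_{h^{-1}g}$. A \emph{stationary measure} is an invariant probability measure under which $x_o$ is square integrable. A \emph{plan} is an invariant coupling $\pi$ of two stationary measures. It is optimal if and only if it maximizes
$$
\val(\pi)=\int\langle x_o,y_o\rangle\,d\pi .
$$
Optimal plans exist by compactness. The \emph{barycentric mapping} of $\pi$ is $T^\pi(x)=\E_\pi(y\,|\,x)$. When a marginal is the image of an auxiliary stationary field, we realize the plan together with this field by conditionally independent gluing. This preserves stationarity.

If $H\subset G$ has finite index, a $G$-stationary field becomes an $H$-stationary one after the sites $hg_1,\dots,hg_l$ are grouped into one, the $g_i$ being coset representatives.

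\begin{lemma}\label{basic}
1) A plan which is optimal for $G$ is optimal for every subgroup of finite index.

2) If the marginals are ergodic, the conditional measure of an optimal plan on an invariant set of positive measure is an optimal plan.

3) If all optimal plans have the same barycentric mapping and an optimal mapping exists, then there is only one optimal plan.
\end{lemma}
\begin{proof}
1) Averaging an $H$-invariant coupling over the cosets gives a $G$-invariant one with the same value per site.

2) The conditional measures on the set and on its complement have invariant marginals which are absolutely continuous with respect to $\mu,\nu$, hence equal to $\mu,\nu$. Their values average to the maximum.

3) Let $T$ be an optimal mapping and $\pi$ an optimal plan. Then $T^\pi=T$, so $\int|y_o-T_o(x)|^2d\pi=\int|y_o|^2d\nu-\int|T_o|^2d\mu=0$.
\end{proof}

\subsection{Regular and finitely dependent measures}

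A stationary measure is \emph{finitely dependent} if there is a finite $F\subset G$ such that its restrictions to $A$ and $B$ are independent whenever $AF\cap BF=\emptyset$.

\begin{definition}\label{regular}
Let $(\omega_g)$ be i.i.d.\ with values in a standard Borel space and let $(\theta_g)$ be an independent family of i.i.d.\ standard Gaussian vectors in $\R^k$. Let
$$
X_g=\Phi\bigl((\omega_{gh},\theta_{gh})_{h\in F}\bigr),\qquad \E|X_o|^2<\infty,
$$
where $F$ is finite and the Borel function $\Phi$ is $C^2$ in the Gaussian variables, with uniformly bounded first and second derivatives. Let $DX\colon \ell^2(G;\R^k)\to\ell^2(G;\R^N)$ be the derivative of $X$ in $\theta$. The law of $X$ is called \emph{regular} if almost surely the range of $DX$ contains all finitely supported vectors.
\end{definition}

Thus any one coordinate can be moved, with all the others fixed, by an infinitesimal Cameron--Martin shift of the noise. A regular measure is finitely dependent, and its finite-dimensional projections have densities.

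\begin{example}
An i.i.d.\ field with a lower semicontinuous density and finite variance is regular. Indeed, approximating the density from below on dyadic grids, we write it as a countable mixture of uniform densities on cubes of side at most $1$. Let $\omega_g$ select the cube, and let the normal distribution function, applied to the coordinates of $\theta_g$, select the point in it. This covers the measure $\mu$ of Theorem \ref{main}.
\end{example}

\subsection{Recurrence and a functional inequality}

A group is \emph{recurrent} or \emph{transient} according to the behavior of the simple random walk on its Cayley graphs. We use three facts about this notion; see \cite{Wo}.
\begin{itemize}
\item An infinite recurrent group contains $\Z$ or $\Z^2$ as a subgroup of finite index (Varopoulos).
\item On $\Z$ and $\Z^2$ there are finitely supported functions $\chi$ with $\chi(0)=1$ and arbitrarily small energy $\sum_{u\sim v}(\chi(u)-\chi(v))^2$.
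\item On a transient graph every point mass is the divergence of a square summable function on the edges \cite{Ly}.
\end{itemize}

Finally, let $m$ have a density bounded above and below by positive constants on a convex body. Then $m$ satisfies the $L^1$ Poincar\'e inequality, and by the theorem of Bobkov and Houdr\'e \cite{BH} so do its powers:
\begin{equation}\label{cheeger}
\int\Bigl|h-\int h\,dm^{\otimes n}\Bigr|\,dm^{\otimes n}\le C\int|\nabla h|\,dm^{\otimes n},
\end{equation}
with $C$ independent of $n$. This is needed only for Corollary \ref{tori}.

\section{Product measures without an optimal mapping}

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $d\ge3$. There exist a convex body $K\subset\R^N$, a probability measure $m$ with a positive real analytic density on $K$, and a permutation of coordinates of the form $(Ux)^j_z=x^{\alpha(j)}_{z+a_j}$, $a_j\in\Z^d$, such that $\mu=m^{\otimes\Z^d}$ and $\nu=\mu\circ U^{-1}$ have the following properties.
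\begin{itemize}
\item[1)] There is a Borel function $M(x,y)$ with $M(zx,zy)=(-1)^{z_1}M(x,y)$, $z\in\Z^d$, such that $|M|\ge1/2$ almost everywhere for every optimal plan.
\item[2)] No optimal plan is a factor of an i.i.d.\ field. In particular, there is no optimal mapping from $\mu$ to $\nu$ or from $\nu$ to $\mu$.
\item[3)] For the subgroup $2\Z\times\Z^{d-1}$ there are two optimal plans with different barycentric mappings.
\end{itemize}
\end{theorem}

\subsection{The measures}

We work on an auxiliary copy of $\Z^d$, whose points are called \emph{sites}. The sets $2z+\{0,1\}^d$ are the \emph{red cubes} and the sets $2z+\{1,2\}^d$ are the \emph{blue cubes}. Every site lies in one cube of each color, and every edge of $\Z^d$ lies in exactly one cube.

Over each site $v$ there are two \emph{nodes} $(v,s)$, $s=\pm1$. For every cube $Q$ and every ordered pair $u,v\in Q$ of equal or adjacent sites there is a \emph{link} $(Q,u,v)$. It joins $(u,1)$ to $(v,-1)$ and has the color of $Q$. Thus every node lies on $d+1$ links of each color. Two nodes are linked exactly when their signs are opposite and their sites are equal or adjacent.

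Fix an integer $q\ge3$ and $\beta>0$. A \emph{word} at a node $p$ assigns a symbol from $\Z/q\Z$ to each link at $p$. Let $B_p$ be the closed unit ball of the Euclidean space with an orthonormal basis $(e_w)$ indexed by the words at $p$, and let $\Omega=\prod_pB_p$. To \emph{blur} a family of words $(w_p)$ means to choose independent points $x_p\in B_p$ with densities proportional to $\exp(\beta\langle x_p,e_{w_p}\rangle)$.

\begin{definition}
Put independent uniform symbols at both ends of all links, except that the two ends of each red link get the same symbol. Blur the resulting words. The law of the outcome is $\mu$. The measure $\nu$ is defined in the same way with blue in place of red.
\end{definition}

A coupling would like to give $x$ and $y$ the same word at as many nodes as possible. It can rarely do so at both ends of a link, because one of the two fields has equal symbols there and the other has independent ones. So the successful nodes should be either almost all positive or almost all negative.

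The measure $\mu$ is a product over the red cubes. Each factor has a positive analytic density on a product $K$ of $2^{d+1}$ balls. The following permutations of coordinates preserve both $\mu$ and $\nu$.
\begin{itemize}
\item Translations by $2\Z^d$.
\item The \emph{flip} $R$, which sends $(v,s)$ to $(v,-s)$, sends $(Q,u,v)$ to $(Q,v,u)$, and changes the sign of every symbol.
\item \emph{Gauge transformations} $g=(g_\ell)$, where each $g_\ell$ is a permutation of $\Z/q\Z$, applied to the symbols at both ends of the link $\ell$.
\end{itemize}
If $g$ is a gauge transformation, so is $RgR$. For a set $A$ of sites, $R_A$ acts as $R$ on the nodes over $A$ and leaves the others unchanged.

The group $\Z^d$ of Theorem \ref{main} acts on $\Omega$ as follows:
\begin{equation}\label{action}
z\ \text{acts as the translation by }2z\text{ composed with }R^{z_1}.
\end{equation}
This action permutes the red cubes simply transitively. It therefore identifies $(\Omega,\mu)$ with $(K^{\Z^d},m^{\otimes\Z^d})$ and the usual shift. Let $U$ be the translation by $(1,\dots,1)$. It exchanges the colors, so $\nu=\mu\circ U^{-1}$. It commutes with (\ref{action}), so it has the form stated in the theorem.

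Define the order parameter by
\begin{gather*}
m_v(x,y)=\langle x_{v,1},y_{v,1}\rangle-\langle x_{v,-1},y_{v,-1}\rangle,\\
M=\lim_{r\to\infty}(2r+1)^{-d}\sum_{v\in[-r,r]^d}m_v ,
\end{gather*}
and put $M=0$ where the limit does not exist. It is invariant under translations and changes sign under $R$.

Call a coupling of $\mu$ and $\nu$ \emph{periodic} if it is invariant under translations by $4\Z^d$. Its value is the average over a period of $\int\sum_s\langle x_{v,s},y_{v,s}\rangle\,d\pi$, and it is \emph{optimal} if this value is maximal among periodic couplings. By Lemma \ref{basic}, optimal plans for the action (\ref{action}) are optimal periodic couplings. We shall deduce Theorem \ref{main} from the next statement.

\begin{proposition}\label{order}
Let $d\ge3$. If $q$ is large enough, and $\beta$ is large enough depending on $q$, then $|M|\ge1/2$ almost everywhere for every optimal periodic coupling.
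\end{proposition}

\subsection{Normal form}

At a node $p=(v,s)$ consider the word with the symbol $0$ on red links and $s$ on blue links, and let $\bar x_p$ be its basis vector. Independently for each blue link, with probability $1/q$ replace both of its symbols by $0$. Blur the resulting words and call the outcome $\xi$. Define $\bar y$ and $\zeta$ in the same way with the colors exchanged. Then:
\begin{itemize}
\item $R\bar x=\bar x$ and $R\bar y=\bar y$;
\item the restrictions of $\xi$ to the blue cubes are independent, and the law of each is invariant under $R$; the same holds for $\zeta$ and the red cubes;
\item the number
$$
\delta=\E\sum_s|\xi_{v,s}-\bar x_{v,s}|=\E\sum_s|\zeta_{v,s}-\bar y_{v,s}|
$$
is at most $4(d+1)/q+o(1)$ as $\beta\to\infty$, so it can be made as small as we wish.
\end{itemize}

A uniform permutation sends $(0,0)$ to a uniform pair of equal symbols, and $(1,-1)$ to a uniform pair of distinct symbols. Hence $\tau\xi$ has law $\mu$ if $\tau$ is a Haar distributed gauge transformation independent of $\xi$, and similarly $\sigma\zeta$ has law $\nu$. By gluing, every periodic coupling is the law of
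$$
(X,Y)=(\tau\xi,\sigma\zeta),
$$
where $(\tau,\xi,\sigma,\zeta)$ is jointly $4\Z^d$-stationary. We assume nothing about the joint law of $\xi$ and $\zeta$. Put $g=\tau^{-1}\sigma$, so that $\langle X_p,Y_p\rangle=\langle\xi_p,g\zeta_p\rangle$.

We say that a link $\ell$ \emph{points to} its end $(v,s)$ if $g_\ell(s)=0$ for red $\ell$, or $g_\ell(0)=s$ for blue $\ell$. The permutation $g_\ell$ can be chosen so that $\ell$ points to either end, but it never points to both. A node is \emph{occupied} if all its links point to it, that is, if $g\bar y_p=\bar x_p$. Linked nodes are never both occupied.

A site is \emph{occupied} if one of its nodes is, and \emph{vacant} otherwise. Let $t_v$ be the sign of the occupied node over $v$, and put $t_v=1$ at vacant sites. Adjacent occupied sites have the same sign; this is the Widom--Rowlinson constraint. Set
$$
c_v(\xi,g,\zeta)=\sum_s\langle\xi_{v,s},g\zeta_{v,s}\rangle,\qquad
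b_v=\sum_s\bigl(|\xi_{v,s}-\bar x_{v,s}|+|\zeta_{v,s}-\bar y_{v,s}|\bigr).
$$
Since $\langle\bar x_p,g\bar y_p\rangle$ is the indicator that $p$ is occupied,
\begin{equation}\label{approx}
\bigl|c_v-\mathbf 1_{\{v\text{ occupied}\}}\bigr|\le b_v,\qquad
|m_v(X,Y)-t_v|\le b_v+\mathbf 1_{\{v\text{ vacant}\}} .
\end{equation}

Take $\tau,\xi,\zeta$ independent and $\sigma=\tau g$, where $g$ is constant on each color and points every link to its positive end. This gives a periodic coupling of value at least $1-2\delta$. By (\ref{approx}), an optimal periodic coupling therefore has vacant sites of density at most $4\delta$, and
\begin{equation}\label{mt}
\text{the average of }\E|m_v(X,Y)-t_v|\text{ over a period is at most }6\delta .
\end{equation}

\section{Fluctuations under flips}

In this section and in Subsections 5.1 and 5.2, the constants $C,c>0$ depend only on $d$. For a set $A$ of sites, $\partial A$ is the set of edges with exactly one endpoint in $A$, and $A^+$ is the set of sites at $\ell^\infty$-distance at most $1$ from $A$. A set is \emph{$*$-connected} if it is connected by steps of $\ell^\infty$-length $1$. Let $A^b$ (respectively $A^r$) be the union of the blue (red) cubes more than half of whose sites lie in $A$.

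A pair $(A,S)$ of finite sets of sites is \emph{admissible at a site $o$} if $S$ is $*$-connected or empty, $S\subset o+[-|S|,|S|]^d$, and $S$ contains both endpoints of every edge of $\partial A$. We call a function $F$ of finitely many nodes \emph{Lipschitz} if $|F(x)-F(x')|\le\sum_p|x_p-x'_p|$.

\begin{proposition}\label{fluct}
Let $d\ge3$. For every $\eta>0$ there is $\delta_0=\delta_0(\eta,d)>0$ such that the following holds if $\delta\le\delta_0$. Let $(A_j,S_j)$, $1\le j\le J$, be random pairs which take finitely many values and are admissible at fixed sites $o_j$. They may depend on $\xi$ in any way. Then for every Lipschitz $F$
\begin{equation}\label{fl1}
\E\bigl[F(R_{\bigcup_jA_j^b}\,\xi)-F(\xi)\bigr]\le\eta\sum_j(\E|S_j|+1),
\end{equation}
and for every $j$
\begin{equation}\label{fl2}
\E\sum_{v\in S_j^+}\sum_s|\xi_{v,s}-\bar x_{v,s}|\le\eta(\E|S_j|+1).
\end{equation}
The same is true for $\zeta$, $\bar y$ and the red cubes.
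\end{proposition}

We need two lemmas. The first is the analog of \cite[Lemma 3.1]{DZ}.

\begin{lemma}\label{subg}
For every $\kappa>0$, if $\delta$ is small enough depending on $\kappa$ and $d$, then for all finite unions $P,P'$ of blue cubes, all Lipschitz $F$ and all $\lambda\ge0$
$$
\E\exp\bigl(\lambda[F(R_P\xi)-F(R_{P'}\xi)]\bigr)\le\exp\bigl(\kappa\lambda^2|P\triangle P'|\bigr).
$$
\end{lemma}
\begin{proof}
Condition on $\xi$ outside $P\triangle P'$. The flip $R_{P\triangle P'}$ preserves the conditional law and changes the sign of $F(R_P\xi)-F(R_{P'}\xi)$. So this difference has conditional mean zero.

Reveal the cubes of $P\triangle P'$ one at a time. Let $\rho=\sum_p|\xi_p-\xi'_p|$ be the distance between two independent copies of $\xi$ on one cube. Then $\rho\le D=2^{d+2}$ and $\E\rho\le2^{d+1}\delta$. By Jensen's inequality and symmetrization, every martingale increment $Z$ has conditional exponential moment $\E e^{\lambda Z}\le\E\cosh(2\lambda\rho)$. For $\lambda\ge2D/\kappa$ this is at most $e^{2\lambda D}\le e^{\kappa\lambda^2}$. For smaller $\lambda$ it is at most $1+C(\kappa,d)\lambda^2\E\rho$, which does not exceed $e^{\kappa\lambda^2}$ when $\delta$ is small.
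\end{proof}

For $k\ge1$, a \emph{$k$-cube} is a set $2^kz+\{1,\dots,2^k\}^d$, so the $1$-cubes are the blue cubes. Let $A^{(k)}$ be the union of the $k$-cubes more than half of whose sites lie in $A$. The next lemma is the coarse graining of \cite{FFS}. We include a proof because our sets $A$ need not be connected.

\begin{lemma}\label{coarse}
Let $(A,S)$ range over the pairs admissible at $o$ with $|S|=n$, and let $k\ge1$. Then $|A^{(k)}\triangle A^{(k+1)}|\le C2^kn$. Both sets are empty unless $n\ge c4^k$. The pair $(A^{(k)},A^{(k+1)})$ takes at most $\exp(Ck4^{-k}n)$ values.
\end{lemma}
\begin{proof}
Consider either the union of two $k$-cubes with a common face, exactly one of which belongs to $A^{(k)}$, or a $(k+1)$-cube on which $A^{(k)}\ne A^{(k+1)}$. Both $A$ and its complement fill at least a fraction $2^{-d-1}$ of such a box. By the isoperimetric inequality in a box, it contains at least $c2^{k(d-1)}$ edges of $\partial A$.

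Put $a=2^{-k(d-1)}\le4^{-k}$. Since $|\partial A|\le dn$, there are at most $Can$ boxes of either kind. This proves the first assertion. A nonempty $A^{(k)}$ has a boundary face, which proves the second.

The finite set $A^{(k)}$ is determined by its boundary faces, and there are $l\le Can$ of them. One of the two cubes at each such face contains a point of $S$. Record this point and the direction of the face. There is a $*$-path of length at most $2n$ which covers $S$, and we list the recorded points in the order in which it visits them. Starting from $o$, the $l$ increments have total $\ell^\infty$-length at most $3n$. The number of such lists is at most
$$
(2d)^l\,e^{3an}\Bigl(\sum_{z\in\Z^d}e^{-a|z|_\infty}\Bigr)^l\le e^{3an}(Ca^{-d})^l .
$$
Summing over $l\le Can$ gives at most $\exp(Ckan)$ possibilities for $A^{(k)}$. The same argument applies to $A^{(k+1)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fluct}]
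Put $P_k=\bigcup_jA_j^{(k)}$ and $\Delta_k=F(R_{P_k}\xi)-F(R_{P_{k+1}}\xi)$. The difference in (\ref{fl1}) is the finite sum $\sum_{k\ge1}\Delta_k$. With $\Lambda$ to be chosen, set
$$
\eta_k=\tfrac16\,\eta\,2^{-k/4},\qquad\lambda_k=\Lambda2^{-3k/2},\qquad\kappa=\Lambda^{-2}.
$$
Note that $\sum_k\eta_k\le\eta$ and $|P_k\triangle P_{k+1}|\le\sum_j|A_j^{(k)}\triangle A_j^{(k+1)}|$.

For each $j$, either $A_j^{(k)}$ and $A_j^{(k+1)}$ are both empty, or $|S_j|=n\ge c4^k$ and they form one of the pairs counted in Lemma \ref{coarse}. Summing the bound of Lemma \ref{subg} over all these possibilities, we get
\begin{multline*}
\E\exp\Bigl(\lambda_k\Bigl[\Delta_k-\eta_k\sum_j|S_j|\Bigr]\Bigr)\\
\le\Bigl(1+\sum_{n\ge c4^k}\exp\bigl(n\,[Ck4^{-k}+C\kappa\lambda_k^22^k-\lambda_k\eta_k]\bigr)\Bigr)^J .
\end{multline*}
The bracket on the right equals $C(k+1)4^{-k}-\frac16\Lambda\eta\,2^{-7k/4}$. If $\Lambda$ is large, it is at most $-2^{-7k/4}$ for all $k\ge1$. Jensen's inequality then gives
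$$
\E\Delta_k\le\eta_k\sum_j\E|S_j|+CJ\Lambda^{-1}2^{3k/2}\,2^{7k/4}\exp(-c2^{k/4}).
$$
The last terms sum to at most $CJ/\Lambda$, which is at most $\eta J$ for large $\Lambda$. Fixing $\Lambda$ fixes $\kappa$, and Lemma \ref{subg} provides $\delta_0$. This proves (\ref{fl1}).

For (\ref{fl2}), note that at most $e^{Cn}$ sets $S$ of size $n$ occur in pairs admissible at $o_j$. Fix $\lambda$ with $\lambda\eta\ge C+2$. For a fixed $S$, the sum $\Sigma(S)$ in (\ref{fl2}) is bounded by a sum of at most $3^dn$ independent variables, one for each blue cube meeting $S^+$. Each is bounded by $2^{d+2}$ and has mean $2^d\delta$. So $\E e^{\lambda\Sigma(S)}\le e^n$ for small $\delta$. Therefore
$$
\E\exp\bigl(\lambda[\Sigma(S_j)-\eta|S_j|]\bigr)\le1+\sum_{n\ge1}e^{-n}\le2,
$$
and Jensen's inequality gives (\ref{fl2}). The statements for $\zeta$ follow by translation by $(1,\dots,1)$.
\end{proof}

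\section{Symmetry breaking}

\subsection{A consequence of optimality}

Let $A$ be a finite set of sites. Put $t^A=-t$ on $A$ and $t^A=t$ elsewhere. Let $W$ be the set of endpoints of the edges of $\partial A$. Let $W_1$ consist of those $v\in W$ for which $t^A$ is constant on $v$ and its $2d$ neighbors, and let $W_2=W\setminus W_1$. Define
$$
\gain(A)=\#\{\text{vacant sites in }W_1\}-|W_2| .
$$

\begin{lemma}\label{surgery}
There is a gauge transformation $g'$ such that the differences
$$
c_v(R_{A^b}\xi,\,g',\,R_{A^r}\zeta)-c_v(\xi,g,\zeta)
$$
vanish for $v\notin W^+$, and their sum is at least $\gain(A)-2\sum_{v\in W^+}b_v$.
\end{lemma}
\begin{proof}
Let $I$ be the set of nodes $(v,t_v^A)$ such that either $v\in W_1$, or $v\notin W$ and $v$ is occupied. No two nodes of $I$ are linked. Otherwise they would lie over adjacent sites $u,v$ with $t_u^A\ne t_v^A$. Neither site can be in $W_1$, so both are occupied and lie outside $W$. Then $t_u\ne t_v$, which is impossible for adjacent occupied sites.

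If a link $\ell$ has no end over $W$, its ends lie on the same side of $\partial A$. Put $g'_\ell=(RgR)_\ell$ if they lie over $A$, and $g'_\ell=g_\ell$ otherwise. For every other link choose $g'_\ell$ so that it points to its end in $I$, if it has one. All nodes of $I$ are then occupied for $g'$. Indeed, only links of the second kind meet nodes over $W_1$, and a node of $I$ over a site outside $W$ is occupied for $RgR$ or for $g$, according to its side. Hence the number of occupied sites in $W^+$ increases by at least $\gain(A)$.

The numbers $b_v$ are not changed by the flips, since $\bar x$ and $\bar y$ are $R$-invariant. By (\ref{approx}), the sum of the differences over $W^+$ obeys the stated bound.

If $v\notin W^+$, then $\{v\}^+$ lies on one side of $\partial A$, and it contains both cubes through $v$. Over $v$ the new triple is therefore either $(\xi,g,\zeta)$ or $(R\xi,RgR,R\zeta)$. In both cases $c_v$ is unchanged.
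\end{proof}

The flipped fields no longer have the right laws, because $A$ depends on them. Kantorovich duality measures the resulting loss.

\begin{lemma}\label{key}
Let $\delta\le\delta_0(\eta,d)$ and consider an optimal periodic coupling. Let $(A,S)$ be a measurable function of $g$ with finitely many values, all admissible at a fixed site. Then
$$
\E\gain(A)\le6\eta(\E|S|+1).
$$
\end{lemma}
\begin{proof}
Let $V$ be a large cube of sites with side divisible by $4$, and let $\langle x,y\rangle_V$ be the scalar product over the nodes of $V$. Let $\mathcal M_V$ be the maximum of $\int\langle x,y\rangle_V$ over all couplings of $\mu$ and $\nu$. Averaging a maximizer over the translations in $4\Z^d\cap V$ and passing to a weak limit, as in \cite{GNS,RS}, produces a periodic coupling of value $\limsup\mathcal M_V/|V|$. Since our coupling is optimal,
\begin{equation}\label{gap}
\mathcal M_V\le\E\langle X,Y\rangle_V+o(|V|).
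\end{equation}

By Kantorovich duality \cite{Vi} there are functions $\varphi,\psi$ on the product of the balls over $V$ such that
$$
\varphi(x)+\psi(y)\ge\langle x,y\rangle_V\quad\text{for all }x,y,\qquad
\int\varphi\,d\mu+\int\psi\,d\nu=\mathcal M_V .
$$
We may take each to be the Legendre transform of the other over this product of unit balls, and then both are Lipschitz. Averaging the pair over the gauge group preserves the displayed relations and the Lipschitz property. So we may assume that $\varphi$ and $\psi$ are gauge invariant. In particular, $\E[\varphi(\xi)+\psi(\zeta)]=\mathcal M_V$.

All values of $A$ and $S$ lie in a fixed box. Choose a multiple $k$ of $4$ which exceeds the side of this box by at least $8$. Take the translates of the box by $k\Z^d$ which lie in $V$ at distance at least $4$ from its complement. Their number $J$ satisfies $J/|V|\to k^{-d}$. In each of them define $(A_j,S_j)$ by applying the same rule to the translated $g$. Put $\mathbf A=\bigcup_jA_j$. The boxes are separated, so $\gain(\mathbf A)=\sum_j\gain(A_j)$, $\mathbf A^b=\bigcup_jA_j^b$ and $\mathbf A^r=\bigcup_jA_j^r$. By Lemma \ref{surgery} and gauge invariance of $\psi$,
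\begin{align*}
\langle X,Y\rangle_V+\sum_j\Bigl(\gain(A_j)-2\sum_{v\in S_j^+}b_v\Bigr)
&\le\langle R_{\mathbf A^b}\xi,\,g'R_{\mathbf A^r}\zeta\rangle_V\\
&\le\varphi(R_{\mathbf A^b}\xi)+\psi(R_{\mathbf A^r}\zeta).
\end{align*}
Take expectations. By (\ref{fl1}), the right-hand side has mean at most $\mathcal M_V+2\eta J(\E|S|+1)$. By (\ref{fl2}), $\E\sum_{v\in S_j^+}b_v\le2\eta(\E|S|+1)$. Together with (\ref{gap}) and stationarity, this gives
$$
J\,\E\gain(A)\le6\eta J(\E|S|+1)+o(|V|).
$$
Divide by $J$ and let $V$ grow.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Proposition \ref{order}]
Take $\eta=1/(1000d)$ and choose $q,\beta$ so that $\delta\le\min(\delta_0,1/100)$. Fix an optimal periodic coupling.

An edge $uv$ is \emph{broken} if $t_u\ne t_v$. Every broken edge has a vacant endpoint. Call two edges neighbors if they have endpoints at $\ell^\infty$-distance at most $1$. A \emph{contour} is a connected component of the set of broken edges for this relation. The broken edges of a unit square are even in number and belong to one contour. Hence every union of contours has the form $\partial A$. For a finite contour, $A$ can be taken finite, and we call it the interior.

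{\it Step 1: there are no infinite contours.}
Write the union of the infinite contours as $\partial A_\infty$ with $0\notin A_\infty$. Let $B=[-r,r]^d$, and let $\Gamma_B$ be the set of edges of $\partial A_\infty$ with both endpoints in $B$. Put $A=A_\infty\cap B$, so that $\Gamma_B\subset\partial A\subset\Gamma_B\cup\partial B$. Let $S$ be the set of endpoints of the edges in $\Gamma_B\cup\partial B$. Every infinite contour leaves $B$, so $S$ is $*$-connected and $(A,S)$ is admissible at $0$.

Let $v\in W$ not be an endpoint of an edge of $\partial B$. The broken edges at $v$ belong to one infinite contour, so they are exactly the edges of $\partial A$ at $v$. Thus $v\in W_1$. It follows that
$$
\gain(A)\ge\frac{|\Gamma_B|}{2d}-4|\partial B|,\qquad|S|\le2|\Gamma_B|+2|\partial B| .
$$
Since $12\eta\le1/(4d)$, Lemma \ref{key} gives $\E|\Gamma_B|\le C|\partial B|$. Letting $r\to\infty$ and using periodicity, we see that almost surely no edge belongs to an infinite contour.

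{\it Step 2: finite contours are rare.}
Fix a site $o$ and $r\ge1$. Suppose that some contour contained in $o+[-r,r]^d$ has $o$ in its interior. Choose the first such contour in a fixed order, and let $A$ be its interior and $S$ the set of its endpoints. If there is no such contour, put $A=S=\emptyset$. This pair is admissible at $o$. As in Step 1, $W_1=W=S$, and so $\gain(A)\ge|\partial A|/(2d)\ge|S|/(4d)$. Lemma \ref{key} gives $\E|S|\le48d\eta$. Letting $r\to\infty$, we conclude that $o$ lies in the interior of some contour with probability at most $48d\eta$.

{\it Step 3.}
If $t_u\ne t_v$, a path from $u$ to $v$ crosses some contour an odd number of times. This contour is finite, and one of $u,v$ lies in its interior. Hence $\mathbb P(t_u\ne t_v)\le96d\eta$ for all $u,v$. So the average $\bar t$ of $t$ over any box satisfies $\E|\bar t|\ge\E\bar t^{\,2}\ge1-192d\eta$. By (\ref{mt}) and the ergodic theorem,
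$$
\E|M|\ge1-192d\eta-6\delta>1/2 .
$$
This holds for every optimal periodic coupling. If the invariant event $\{|M|<1/2\}$ had positive probability, conditioning on it would give, by Lemma \ref{basic}, an optimal periodic coupling violating this bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assertion 1) follows from Proposition \ref{order} and (\ref{action}).

Let $\pi$ be an optimal plan. By 1), the events $\{M>0\}$ and $\{M<0\}$ have probability $1/2$ and are invariant under $2\Z\times\Z^{d-1}$. So $\pi$ is not mixing, and hence is not a factor of an i.i.d.\ field. A plan concentrated on a graph over $\mu$ or over $\nu$ would be such a factor. This proves 2).

By Lemma \ref{basic}, the conditional measures $\pi_\pm$ on these two events are optimal plans for the subgroup. The integrals $\int M\,d\pi_\pm$ have opposite signs. Each is the average over a period of $\int m_v\,d\pi_\pm=\int m_v(x,T^{\pi_\pm}(x))\,d\mu$, since $m_v$ is linear in $y$. Therefore $T^{\pi_+}\ne T^{\pi_-}$, which proves 3).
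\end{proof}

\subsection{Applications}

In \cite{KZ} the fields are scalar and the group is transitive on the coordinates. Our example can be put in this form.

\begin{corollary}\label{scalar}
For $d\ge3$ there are a group $G$ containing $\Z^d$ with finite index and two stationary measures on $\R^G$ with the following properties. Both are products of finite-dimensional factors having positive analytic densities on convex bodies, both are isomorphic to the Bernoulli shift on $[0,1]^G$, and there is no optimal mapping between them.
\end{corollary}
\begin{proof}
Keep $\mu$ and $\nu$. Label each link by its color and its direction in $\{0,1,\dots,d\}$, where $0$ is used for links over a single site. Every node sees each of the $2d+2$ labels once. Let $G$ be generated by the reflections $v_i\mapsto1-v_i$ and $v_i\mapsto3-v_i$, by $R$, and by the addition of a constant to the symbols on all links with a given label. Then
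$$
G=D_\infty^d\times\bigl((\Z/q\Z)^{2d+2}\rtimes\Z/2\Z\bigr),
$$
where $D_\infty$ is the infinite dihedral group. It preserves $\mu$ and $\nu$ and acts simply transitively on the coordinates $(v,s,w)$.

The group permutes the cubes of each color transitively. The stabilizer $H$ of a cube is finite and acts essentially freely on the corresponding nonatomic factor. This factor is therefore $H$-isomorphic to $[0,1]^H$, and both systems are isomorphic to $[0,1]^G$.

An optimal plan for $G$ is an optimal periodic coupling invariant under $R$. So $M$ takes both signs and the plan is not ergodic under $4\Z^d$. It cannot be concentrated on a graph over either marginal.
\end{proof}

The optimal mappings in \cite{KZ} are obtained as limits of finite-dimensional Brenier mappings with cyclic symmetry. For uniformly log-concave targets, Brenier mappings also satisfy dimension-free Sobolev estimates \cite{Ko}. Both features are lost in our example.

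\begin{corollary}\label{tori}
Let $m$ and $U$ be as in Theorem \ref{main}. For even $L$ let $\mu_L=m^{\otimes(\Z/L\Z)^d}$, and let $T_L$ be the Brenier mapping from $\mu_L$ to $\nu_L=\mu_L\circ U^{-1}$. Then no subsequence of $T_L$ converges coordinatewise in measure, and
$$
\lim_{L\to\infty}L^{-d}\int\|DT_L\|_{HS}^2\,d\mu_L=\infty .
$$
Here the torus is identified with a centered box, and the integral is infinite by convention if $T_L\notin W^{1,2}$.
\end{corollary}
\begin{proof}
The optimal coupling $\pi_L$ is unique, so it is invariant under $R$ and under translations of the sites by $2\Z^d$. Every weak limit point $\pi$ of the $\pi_L$ is thus a plan for (\ref{action}). It is optimal. Indeed, $\mu_L,\nu_L$ agree with $\mu,\nu$ on a box which omits $O(L^{d-1})$ sites, and the restriction of an optimal plan to this box extends to a coupling of $\mu_L$ and $\nu_L$. Convergence in measure would make $\pi$ a graph, which proves the first claim.

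Suppose that the normalized integrals are bounded along a subsequence on which $\pi_L\to\pi$. For a fixed box $B$ of sites let $f_B(x)$ be the average of $m_v(x,T_Lx)$ over $v\in B$. By translation invariance and convexity, $\int|\nabla f_B|^2d\mu_L$ is bounded uniformly in $B$ and $L$. Let $h$ be $4f_B$ truncated to $[-1,1]$. It is odd under $R$, so it has mean zero. With $p=\mu_L(|f_B|\le1/4)$, inequality (\ref{cheeger}) gives
$$
1-p\le\int|h|\,d\mu_L\le C\int|\nabla h|\,d\mu_L\le C'\sqrt p .
$$
Hence $p\ge c>0$, with $c$ independent of $B$ and $L$. Letting first $L$ and then $B$ grow, we get $\pi(|M|\le1/4)\ge c$. This contradicts Theorem \ref{main}.
\end{proof}

\section{Uniqueness and recurrence}

\begin{theorem}\label{dichotomy}
Let $G$ be an infinite finitely generated group. Consider pairs of stationary measures on $(\R^N)^G$, with $N$ arbitrary, such that $\mu$ is regular and $\nu$ is finitely dependent.
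\begin{itemize}
\item[1)] If $G$ is recurrent, then for every such pair all optimal plans have the same barycentric mapping. In particular, there is at most one optimal mapping, and if it exists, its graph carries the only optimal plan.
\item[2)] If $G$ is transient, there is such a pair with exactly two optimal mappings. There is also a pair with no optimal mapping, although $\nu$ is the image of $\mu$ under an equivariant mapping of finite range.
\end{itemize}
\end{theorem}

\subsection{Recurrent groups}

Regularity and finite dependence are preserved on passing to a subgroup of finite index. By Lemma \ref{basic} and Varopoulos' theorem we may assume that $G=\Z^d$ with $d\le2$.

Let $\pi_0,\pi_1$ be optimal plans with barycentric mappings $T^0,T^1$. Realize each $\pi_i$ by a stationary triple $(\omega,\theta,Y)$ with $\E(Y\,|\,\omega,\theta)=T^i(X)$. Put
$$
w^i=(DX)^*T^i(X).
$$
Each coordinate of $w^i$ is a finite sum, and $w^i$ is a stationary square integrable function of $(\omega,\theta)$.

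\begin{lemma}\label{aw}
$w^0=w^1$ almost surely.
\end{lemma}

To prove this we replace $\pi_0$ by $\pi_1$ in a sparse family of cubes, shift the noise in these cubes in a direction which favors $\pi_1$, and then restore the source marginal.

\begin{proof}
Let $r$ exceed the ranges of $\Phi$ and of the dependence of $\nu$. Let $f_z=f\bigl((\omega,\theta)_{z+[-r,r]^d}\bigr)\in\R^k$, where $f$ is a finite sum of products of a bounded Borel function of the $\omega$'s and a smooth compactly supported function of the $\theta$'s. As $r$ varies, such functions are dense in $L^2$. By symmetry it suffices to prove that $I_1\le I_0$, where $I_i=\E\langle w^i_0,f_0\rangle$.

Let $\Lambda$ be a cube of side $L$, let $n=L^d$, and let $\Lambda_i$ be the $\ell^\infty$-neighborhood of $\Lambda$ of radius $ir$. Fix $\lambda>0$ and put $t=\lambda/\sqrt n$, with $L$ large. The constants $C$ below do not depend on $L$ or $\lambda$.

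{\it Step 1: a shift of the noise.}
Let $f^\Lambda$ equal $f_z$ for $z\in\Lambda$ and $0$ elsewhere. It depends only on the variables in $\Lambda_1$, and its derivative in $\theta$ has operator norm at most $C$. For fixed $\omega$ and $0\le s\le t$, the mapping $\Theta_s(\theta)=\theta+sf^\Lambda$ is thus a diffeomorphism of $(\R^k)^{\Lambda_1}$. Let $\gamma$ be the standard Gaussian measure on this space, and let $\rho_s$ be the density of $\gamma\circ\Theta_s^{-1}$ with respect to $\gamma$. By the change of variables formula,
$$
\log\rho_s\circ\Theta_s=s\sum_{z\in\Lambda}\bigl(\langle\theta_z,f_z\rangle-\dv_{\theta_z}f_z\bigr)+O(s^2n).
$$
The summands are bounded and centered, and they split into $(2r+1)^d$ families of independent variables. The inequalities of H\"older and Hoeffding give
\begin{equation}\label{l2}
\E\rho_s^2=\E\,\rho_s\circ\Theta_s\le e^{C\lambda^2}.
\end{equation}

Put $u=\int_0^t\rho_s\,f^\Lambda\circ\Theta_s^{-1}\,ds$. Differentiating $\int h\circ\Theta_s\,d\gamma$ in $s$ for a test function $h$, we find
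$$
\int h\,(\rho_t-1)\,d\gamma=\int\langle\nabla h,u\rangle\,d\gamma .
$$
So the curve of measures $(1+a(\rho_t-1))\gamma$, $0\le a\le1/2$, solves the continuity equation with velocity $u/(1+a(\rho_t-1))$. For fixed $\Lambda$ this velocity is bounded and Lipschitz in $(a,\theta)$, uniformly in $\omega$. Inverting its flow, we obtain mappings $\Psi_\varepsilon$ which send $(1+\varepsilon(\rho_t-1))\gamma$ to $\gamma$ and satisfy, uniformly,
\begin{equation}\label{flow}
\Psi_\varepsilon(\theta)=\theta-\varepsilon u(\theta)+O_\Lambda(\varepsilon^2).
\end{equation}

{\it Step 2: a competitor.}
Tile $\Z^d$ by translates of $\Lambda_3$, which we call cells. Start with the triple $(\omega,\theta,Y)$ of $\pi_0$, and mark the cells independently with probability $\varepsilon$. In each marked cell take a fresh independent copy $(\tilde\omega,\tilde\theta,\tilde Y)$ of the triple of $\pi_1$. Replace $(\omega,\theta)$ by $(\tilde\omega,\Theta_t\tilde\theta)$ on $\Lambda_1$, and $Y$ by $\tilde Y$ on $\Lambda$.

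Given the marks, the values of the new $Y$ outside the marked collars $\Lambda_1\setminus\Lambda$ have the joint law prescribed by $\nu$. This follows from finite dependence. Fill in the collars from the conditional law of $\nu$, and call the resulting triple $(\omega',\theta',Y')$. Then $Y'$ has law $\nu$, even given the marks. Let $X'$ be computed from $(\omega',\theta')$ by $\Phi$.

In an unmarked cell, $(X',Y')$ coincides with $(X,Y)$. In a marked cell, Taylor's formula shows that the sites of $\Lambda$ contribute
$$
n\val(\pi_1)+tnI_1+O(L^{d-1}+t^2n)
$$
to the expectation of $\sum_z\langle X'_z,Y'_z\rangle$. The other $O(L^{d-1})$ sites contribute $O(1)$ each, by the Cauchy--Schwarz inequality. Since $\val(\pi_0)=\val(\pi_1)$, the expected value per cell has increased by at least
\begin{equation}\label{increase}
\varepsilon\bigl(tnI_1-C(L^{d-1}+\lambda^2)\bigr).
\end{equation}

After averaging over the marks, $\omega'$ has its original law. Given $\omega'$, the restrictions of $\theta'$ to the copies of $\Lambda_1$ are independent with laws $(1+\varepsilon(\rho_t-1))\gamma$, and the remaining $\theta'_z$ are independent standard Gaussians. Applying $\Psi_\varepsilon$ in every cell therefore restores the law of the noise. We obtain a coupling of $\mu$ and $\nu$ which is invariant under a subgroup of finite index.

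A given cell is unmarked with probability $1-\varepsilon$. So by (\ref{flow}), this last operation changes the expected value per cell by $-\varepsilon\,\E\langle w^0,u\rangle+O_\Lambda(\varepsilon^2)$. By Lemma \ref{basic} the total change cannot be positive. Combining this with (\ref{increase}), dividing by $\varepsilon$ and letting $\varepsilon\to0$, we get
\begin{equation}\label{firstvar}
tnI_1-C(L^{d-1}+\lambda^2)\le\E\langle w^0,u\rangle
=\int_0^t\E\bigl[\rho_s\,\langle w^0,f^\Lambda\circ\Theta_s^{-1}\rangle\bigr]\,ds .
\end{equation}

{\it Step 3: passing to the limit.}
We have $|f_z\circ\Theta_s^{-1}-f_z|\le Cs$. By the mean ergodic theorem, $n^{-1}\langle w^0,f^\Lambda\circ\Theta_s^{-1}\rangle\to I_0$ in $L^2$ as $L\to\infty$, uniformly in $s\le t$. Since $\E\rho_s=1$, the bound (\ref{l2}) shows that the right-hand side of (\ref{firstvar}) is $tn(I_0+o(1))$. Thus
$$
\lambda\sqrt n\,\bigl(I_1-I_0-o(1)\bigr)\le C(L^{d-1}+\lambda^2).
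$$
For $d\le2$ we have $L^{d-1}\le\sqrt n$. Letting $L\to\infty$ gives $I_1-I_0\le C/\lambda$, and $\lambda$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}, part 1)]
Put $Z=T^1(X)-T^0(X)$. By Lemma \ref{aw}, $(DX)^*Z=0$. Hence for a finitely supported function $\chi$,
$$
\bigl((DX)^*(\chi Z)\bigr)_z=\sum_{|v-z|_\infty\le r}(\chi(v)-\chi(z))\Bigl(\frac{\partial X_v}{\partial\theta_z}\Bigr)^*Z_v ,
$$
and consequently
$$
\E\|(DX)^*(\chi Z)\|_{\ell^2}^2\le C\sum_{u\sim v}(\chi(u)-\chi(v))^2 .
$$
By recurrence there are $\chi_j$ with $\chi_j(0)=1$ such that $(DX)^*(\chi_jZ)\to0$ in $\ell^2$ almost surely. By regularity, almost surely there is $h\in\ell^2$ such that $DX\,h$ equals $Z_0$ at the origin and vanishes elsewhere. Then
$$
|Z_0|^2=\langle\chi_jZ,DX\,h\rangle=\langle(DX)^*(\chi_jZ),h\rangle\to0 .
$$
So $T^0=T^1$. The remaining assertions follow from Lemma \ref{basic}.
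\end{proof}

\subsection{Transient groups}

Here the source need not be a product measure, and this permits an explicit example. It is a ferromagnet hidden by random signs, as in the Mattis model \cite{Ma}, placed in a random field which is the divergence of a bounded flow.

\begin{proof}[Proof of Theorem \ref{dichotomy}, part 2)]
Let $h_1,\dots,h_k\ne o$ generate $G$, and consider the oriented edges $e=(e^-,e^+)=(g,gh_i)$. We attach each edge to its initial vertex, so that a field on the vertices and edges is an element of $(\R^{k+1})^G$. Put $\dv u(g)=\sum_{e^-=g}u_e-\sum_{e^+=g}u_e$.

Let $\tau_g,\sigma_g$ be independent uniform signs and $\theta_e,\theta'_e$ independent standard Gaussians. Put $u_e=\tanh\theta_e$ and $u'_e=\tanh\theta'_e$. Let $\mu$ and $\nu$ be the laws of
\begin{align*}
X_g&=\tau_g\dv u(g),& X_e&=\tau_{e^-}\tau_{e^+}(2+u'_e),\\
Y_g&=\sigma_g,& Y_e&=\sigma_{e^-}\sigma_{e^+}.
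\end{align*}
The measure $\nu$ is finitely dependent. It is an image of $\mu$ under a mapping of finite range, since the signs of $|X_{(g,gh_1)}|-2$ are independent and uniform.

The measure $\mu$ is regular. The coordinate $X_e$ is moved by changing $\theta'_e$ alone. To move $X_g$, use transience to choose a deterministic $j\in\ell^2$ whose divergence is the unit mass at $g$, and shift $\theta$ in the direction $(\tau_gj_e\cosh^2\theta_e)_e$. This vector lies in $\ell^2$ almost surely, because $\E\cosh^4\theta_e<\infty$.

Realize any plan together with $\tau,\theta,\theta',\sigma$, and put $s_g=\tau_g\sigma_g$ and $e_i=(o,h_i)$. By stationarity,
$$
\E[s_o\dv u(o)]=\sum_i\E[u_{e_i}(s_o-s_{h_i})].
$$
Therefore the value of the plan is
$$
2k-\sum_{i=1}^k\E\Bigl[\mathbf 1_{\{s_o\ne s_{h_i}\}}\bigl(2(2+u'_{e_i})-u_{e_i}(s_o-s_{h_i})\bigr)\Bigr].
$$
The factor multiplying the indicator is strictly positive. So the plan is optimal if and only if $s$ is almost surely constant on $G$. This constant is an invariant random sign, hence independent of the ergodic field $(\tau,\theta,\theta')$. Thus the optimal plans are exactly the mixtures of the two plans given by $\sigma=\tau$ and $\sigma=-\tau$.

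The transformation $(\tau,\theta)\mapsto(-\tau,-\theta)$ preserves the law of the noise and fixes $X$. It follows that $\E(\tau_g\,|\,X)=0$, so $\E(Y_g\,|\,X)=0$ for every optimal plan. Since $|Y_g|=1$, there is no optimal mapping.

For the other example, add at every vertex the coordinates $X'_g=\tau_g(2+\tanh\theta''_g)$ and $Y'_g=0$, where the $\theta''_g$ are new independent standard Gaussians. The source remains regular, and the computation of the value is unchanged. Now $\tau$ is a function of the source. So $\sigma=\tau$ and $\sigma=-\tau$ define two distinct optimal mappings, and no other mixture is concentrated on a graph.
\end{proof}

\end{document}
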